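\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\calD{\mathcal{D}}
\newcommand\calI{\mathcal{I}}
\newcommand\calK{\mathcal{K}}
\newcommand\calL{\mathcal{L}}
\newcommand\calR{\mathcal{R}}
\newcommand\calU{\mathcal{U}}
\newcommand\calW{\mathcal{W}}
\newcommand\cc{\mathfrak{c}}
\newcommand\eps{\varepsilon}
\newcommand\hT{\widehat{T}}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title[Disjoint intervals with arbitrary gaps]{Entanglement entropy of disjoint intervals separated by arbitrary gaps in a chain of free fermions}
\author{Claude}
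\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brightmore, Geh\'er, Its, Korepin, Mezzadri, Mo and Virtanen showed, after interchanging two limits, that the Jin--Korepin mutual information of two long intervals separated by one site is $2\ln2-1$. We find its asymptotics uniformly in the lengths $m,n$ of the intervals and the length $k$ of the gap, with no interchange of limits. It has an explicit finite limit for every odd $k$, diverges logarithmically for every even $k$, and is asymptotic to an explicit multiple of $(\ln m)^2/m$ when $k=m=n$. We also compute the entropy of the fermionic reduced state, which is a different quantity. In particular we prove the conjecture of Ares, Esteve and Falceto on the R\'enyi entropies of any number of intervals, including the constant term, and their conjecture on principal minors of Toeplitz matrices for every piecewise smooth symbol whose Toeplitz operator is invertible.
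\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a pure state of a quantum chain, the entanglement between a set of sites $P$ and its complement is measured by the von Neumann entropy $-\trace\rho_P\ln\rho_P$ of the reduced density matrix. We study it in the ground state of the infinite chain
\begin{equation}\label{eq:chain}
H_F=-\sum_{x\in\Z}\bigl(b_x^\dagger b_{x+1}+b_{x+1}^\dagger b_x\bigr),
\end{equation}
where the $b_x$ are Fermi operators. If $P$ is an interval, the entropy is a contour integral involving a Toeplitz determinant, and Jin and Korepin \cite{JK04} obtained its asymptotics from the Fisher--Hartwig formula. If $P$ consists of two intervals of lengths $m$ and $n$ with a gap of $k$ sites, the Toeplitz structure is lost. Two different matrices have been studied in this situation.

The first was introduced by Jin and Korepin \cite{JK11}. It contains the Jordan--Wigner string across the gap, so the entries of its off-diagonal blocks are determinants of order $k+1$. Their numerical results suggested that the corresponding mutual information tends to zero when $k=m=n\to\infty$. Brightmore, Geh\'er, Its, Korepin, Mezzadri, Mo and Virtanen \cite{B+} treated $k=1$ by the Riemann--Hilbert method. Taking the limit $m,n\to\infty$ before removing the regularisation of the contour integral, they obtained the value $2\ln2-1$. They left open all gaps $k>1$, and singled out the limit $k,m,n\to\infty$ as the main problem.

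The second matrix is the correlation matrix of the operators $b_x$, $x\in P$. It is a principal submatrix of a Toeplitz matrix, and it determines the reduced state of \eqref{eq:chain} \cite{Pes}. Guided by conformal field theory and numerical evidence, Ares, Esteve and Falceto \cite{AEF} conjectured asymptotic formulae for the entropies and the determinants of such submatrices, for any number of intervals. For massless Dirac fermions on the line, the analogous formula for the mutual information is due to Casini, Fosco and Huerta \cite{CFH,CH}. It was proved by Longo and Xu \cite{LX}, and for all R\'enyi entropies by Ferro, Pfeiffer and Spitzer \cite{FPS}. Sine-kernel determinants on several intervals of comparable lengths are treated in \cite{BW,Cha}. We know of no earlier proof of the lattice conjectures.

In this paper we treat both matrices, for all gaps. The starting point is that, for a symbol with a single pure jump, the determinant formula of Ares, Esteve and Falceto is an exact identity. A quantitative version of Basor's localisation theorem \cite{Bas,BEV} extends it asymptotically to other symbols. We then bound the error near the branch points of the entropy function, uniformly in the positions of the intervals, so that no limits need to be interchanged. Finally, we write the off-diagonal block of the Jin--Korepin matrix as a multiple of the fermionic one plus a term of rank at most $k$, and show that the latter is close to a matrix of rank one.

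\section{The main results}

We identify a bounded function $a$ on the unit circle with the operator $(a_{x-y})_{x,y\in\Z}$ on $\ell^2(\Z)$ formed from its Fourier coefficients. For $U,W\subset\Z$ we write $a_{UW}=(a_{x-y})_{x\in U,\,y\in W}$, $T_U[a]=a_{UU}$ and $D_U[a]=\det T_U[a]$. For an interval of $n$ sites we write $T_n[a]$ and $D_n[a]$. Let
\[
g(z)=\operatorname{sgn}\Re z,\qquad\text{so that}\qquad g_0=0,\quad g_l=\frac{2}{\pi l}\sin\frac{\pi l}{2}\quad(l\ne0).
\]
If the symbol is omitted, as in $T_U$ or $D_n$, it is $g$. Put
\[
e(v)=-\frac{1+v}2\ln\frac{1+v}2-\frac{1-v}2\ln\frac{1-v}2,\qquad S_n=\trace e(T_n).
\]
Thus $S_n$ is the entropy of $n$ consecutive sites. For $k,m,n\ge1$ let
\[
P_1=\{1-m,\dots,0\},\quad K=\{1,\dots,k\},\quad P_2=\{k+1,\dots,k+n\},\quad P=P_1\cup P_2,
\]
and $\mu=\min(m,n)$. The matrix of \cite{JK11,B+} is
\begin{equation}\label{eq:A}
A=-\begin{pmatrix}T_{P_1}&F\\F^T&T_{P_2}\end{pmatrix},\qquad
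F_{xy}=\det\begin{pmatrix}g_{x-y}&g_{\{x\}K}\\g_{K\{y\}}&T_K\end{pmatrix}\quad(x\in P_1,\ y\in P_2).
\end{equation}
We recall in Section \ref{sec:prelim} that $\|A\|\le1$. By the residue theorem, the regularised contour integral that defines the entropy in \cite{B+} equals $\trace e(A)$. The mutual information considered there is therefore
\[
I(m,k,n)=S_m+S_n-\trace e(A).
\]

Let $\gamma_k=|D_k|$, with $\gamma_0=1$. We shall see that $\gamma_k=0$ for odd $k$, and that
\begin{equation}\label{eq:gamma}
\gamma_k=\prod_{l\ge1}\Bigl(1-\frac1{4l^2}\Bigr)^{\min(2l,k)}\qquad\text{for even }k.
\end{equation}
With $G$ denoting the Barnes function, define
\[
\cc(t)=\frac13-\frac2{\pi^2}\int_{-1}^1\frac{e\bigl(\sqrt{t^2+(1-t^2)v^2}\,\bigr)}{1-v^2}\,dv,\qquad
\kappa=\frac2{\pi^2}\bigl(G(\tfrac12)G(\tfrac32)\bigr)^4\approx0.0351 .
\]
The function $\cc$ increases strictly from $0$ to $\frac13$ on $[0,1]$. For odd $k=2\nu+1$, let $\psi\in\mathbb R^K$ vanish at the even sites and have the entries
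\begin{equation}\label{eq:psi}
\psi_{2l+1}=(-1)^lc_lc_{\nu-l}\quad(0\le l\le\nu),\qquad c_l=4^{-l}\binom{2l}{l}.
\end{equation}
For $\lambda>1$ put $\xi=\frac1\pi\ln\frac{\lambda+1}{\lambda-1}$ and
\[
q_k(\lambda)=\frac{\gamma_{k-1}}{c_\nu^2}\Bigl(\lambda\|\psi\|^2-\sqrt{\lambda^2-1}\,\bigl\|T_k[e^{\xi\arctan z}]^T\psi\bigr\|^2\Bigr).
\]
The last squared norm is a polynomial in $\xi$. For example,
\[
q_1=\lambda-\sqrt{\lambda^2-1},\qquad q_3=\frac8{\pi^2}\Bigl(\lambda-\sqrt{\lambda^2-1}\,\bigl(1+\tfrac18\xi^4\bigr)\Bigr).
\]

\begin{theorem}\label{thm:main}
Let $m_k=\min(m,k)$ and $n_k=\min(n,k)$. For all $k,m,n\ge1$,
\begin{equation}\label{eq:main}
I(m,k,n)=\cc(\gamma_k)\ln\Bigl(1+\frac\mu k\Bigr)+\frac\kappa k\,\ln m_k\,\ln n_k+O\Bigl(\frac{1+\ln(m_kn_k)}k\Bigr),
\end{equation}
with an absolute implied constant. For every odd $k$,
\begin{equation}\label{eq:odd}
\lim_{m,n\to\infty}I(m,k,n)=-\int_1^\infty\ln\bigl(1-q_k(\lambda)^2\bigr)\,d\lambda<\infty .
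\end{equation}
\end{theorem}

For $k=1$, the substitution $\lambda=\cosh t$ turns \eqref{eq:odd} into $\sum_{j\ge1}\frac1{j(4j^2-1)}=2\ln2-1$. This is the value found in \cite{B+}, now with the limits taken in the original order. For fixed even $k$ there is no finite limit, since $I=\cc(\gamma_k)\ln\mu+O(1)$ and $\cc(\gamma_k)>0$. Formula \eqref{eq:main} gives the leading term however $k,m,n$ tend to infinity. In the geometry of \cite{JK11},
\[
I(m,m,m)=\kappa\,\frac{(\ln m)^2}m+O\Bigl(\frac{\ln m}m\Bigr).
\]

The reduced state of \eqref{eq:chain} on $P$ has entropy $\trace e(T_P)$, and the corresponding mutual information is $I_{\rm ferm}(m,k,n)=S_m+S_n-\trace e(T_P)$. The next theorem shows that it must be distinguished from $I$.

\begin{theorem}\label{thm:ferm}
There are constants $\mathsf C_1$ and $\delta>0$ such that $S_n=\frac13\ln n+\mathsf C_1+O(n^{-\delta})$ and, uniformly in $k,m,n\ge1$,
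\[
I_{\rm ferm}(m,k,n)=\frac13\ln\frac{(m+k)(n+k)}{m+k+n}+\mathsf C_1-S_k+O(\mu^{-\delta}).
\]
In particular, $I_{\rm ferm}(m,m,m)\to\frac13\ln\frac43$.
\end{theorem}

Here $\mathsf C_1\approx0.726$ is the constant evaluated in \cite{JK04}. We now pass to $p$ intervals. For integers $x_1<\dots<x_{2p}$ put
\[
X=\Z\cap\bigcup_{j=1}^p[x_{2j-1},x_{2j}),\qquad d=\min_j(x_{j+1}-x_j),\qquad
\Lambda(X)=\prod_{i<j}(x_j-x_i)^{(-1)^{j-i+1}}.
\]
We call $\Z\cap[x_j,x_{j+1})$ the $j$th \emph{cell} of $X$. Nothing will be assumed about the ratios of the lengths of the cells.

Let $\calW_\vartheta=\{\lambda:|\arg\frac{1+\lambda}{1-\lambda}|<\vartheta\}$, a lens with vertices $\pm1$. Call $f$ \emph{admissible} if, for some $\vartheta\in(0,\pi/6)$ and $\tau,C_f>0$, it is analytic in $\calW_{3\vartheta}$ and satisfies $|f(\lambda)|\le C_f|1-\lambda^2|^\tau$ there. We set $f(\pm1)=0$. The function $e$ is admissible, and so are the R\'enyi functions $\frac1{1-\alpha}\ln[(\frac{1+v}2)^\alpha+(\frac{1-v}2)^\alpha]$ for all $\alpha>0$, $\alpha\ne1$.

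\begin{theorem}\label{thm:entropy}
Let $\sigma$ be a step function on the unit circle with values in $[-1,1]$, and let $\sigma_r^-<\sigma_r^+$ be its two one-sided values at its $r$th jump. Let $f$ be admissible. There are constants $\mathsf C=\mathsf C(f,\sigma)$ and $\delta>0$ such that
\[
\trace f(T_X[\sigma])=\mathsf A\,|X|+\mathsf B\ln\Lambda(X)+p\,\mathsf C+O(d^{-\delta}),
\]
where
\[
\mathsf A=\frac1{2\pi}\int_0^{2\pi}f(\sigma(e^{i\theta}))\,d\theta,\qquad
\mathsf B=\frac1{2\pi^2}\sum_r\int_{\sigma_r^-}^{\sigma_r^+}f'(v)\ln\frac{\sigma_r^+-v}{v-\sigma_r^-}\,dv .
\]
The exponent $\delta$ and the implied constant depend only on $p,\sigma,\vartheta,\tau,C_f$.
\end{theorem}

For the von Neumann and R\'enyi functions this is the entropy formula conjectured in \cite{AEF}. The constant $\mathsf C$ is given in \eqref{eq:BC}. For $\sigma=g$ we have $\mathsf A=0$ and, integrating by parts,
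\begin{equation}\label{eq:Bg}
\mathsf B=\frac2{\pi^2}\int_{-1}^1\frac{f(v)}{1-v^2}\,dv,
\end{equation}
which equals $\frac13$ for $f=e$. To state the underlying result on determinants, let $t_\beta(e^{i\theta})=e^{i\beta(\theta-\pi)}$ for $0<\theta<2\pi$.

\begin{theorem}\label{thm:det}
Let $a(z)=e^{V(z)}\prod_{r=1}^Rt_{\beta_r}(z/z_r)$, where the $z_r$ are distinct points of the unit circle, $|\Re\beta_r|\le\beta_*<\frac12$, and $V$ is continuous and piecewise $C^2$, with mean $V_0$. Put $\Omega=\sum_r\beta_r^2$. There is a constant $E[a]\ne0$ such that, for every $p$ and every $0<\delta<\frac12-\beta_*$,
\[
\Delta_X[a]:=\frac{D_X[a]}{e^{|X|V_0}\Lambda(X)^{-\Omega}E[a]^p}=1+O(d^{-\delta}).
\]
Consequently $D_X[a]\sim\prod_{i<j}D_{x_j-x_i}[a]^{(-1)^{j-i+1}}$ as $d\to\infty$.
\end{theorem}

The last assertion is the determinant conjecture of \cite{AEF}. Taking $p=1$ shows that $E[a]$ is the usual Fisher--Hartwig constant. A piecewise $C^2$ symbol has the stated form exactly when its Toeplitz operator on $\ell^2(\Z_+)$ is invertible \cite{BS,BEV}. Some hypothesis is needed, since $D_n[g]=0$ for odd $n$.

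Sections \ref{sec:det} and \ref{sec:entropy} prove Theorems \ref{thm:ferm}--\ref{thm:det}, and Sections \ref{sec:H}--\ref{sec:final} prove Theorem \ref{thm:main}. The letter $C$ denotes constants that may change from line to line. We write $s_j(M)$ for singular values, and $\|M\|$, $\|M\|_1$, $\|M\|_2$ for the operator, trace and Hilbert--Schmidt norms.

\section{Some preliminary calculations}\label{sec:prelim}

\subsection{A single jump}
The Fourier coefficients of $t_\beta$ are $\frac{\sin\pi\beta}{\pi(\beta-l)}$, so $T_X[t_\beta]$ is a multiple of a Cauchy matrix. Let $|\Re\beta|\le\frac12$, $\beta\ne0$, and put $\varrho_y(\beta)=\prod_{l=1}^y(1+\beta/l)$. Then
\begin{equation}\label{eq:rho}
|\varrho_y(\beta)|\le e^{C(1+|\beta|)}(1+y)^{\Re\beta}\qquad(y\ge0).
\end{equation}
Indeed, the factors with $l\le l_0=\lceil1+|\beta|\rceil$ contribute at most $\binom{2l_0}{l_0}$, and for the others we use $|1+u|\le\exp(\Re u+|u|^2/2)$. The second and third formulae below are classical.

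\begin{lemma}\label{lem:cauchy}
We have
\begin{gather}
D_X[t_\beta]=\prod_{i<j}D_{x_j-x_i}[t_\beta]^{(-1)^{j-i+1}},\label{eq:exact}\\
D_n[t_\beta]=\prod_{l\ge1}\Bigl(1-\frac{\beta^2}{l^2}\Bigr)^{\min(l,n)}
=G(1+\beta)G(1-\beta)\,n^{-\beta^2}e^{O((1+|\beta|)^4/n)},\label{eq:pure}
\end{gather}
where the estimate holds for $n\ge2|\beta|$. For $0\le x,y<n$,
\begin{equation}\label{eq:inverse}
\bigl(T_n[t_\beta]^{-1}\bigr)_{yx}=\frac{\pi\beta}{\sin\pi\beta}\,\frac{\beta}{\beta+y-x}\,
\varrho_y(\beta)\varrho_{n-1-y}(-\beta)\,\varrho_x(-\beta)\varrho_{n-1-x}(\beta).
\end{equation}
\end{lemma}

\begin{proof}
Cauchy's determinant formula gives
\[
D_X[t_\beta]=\Bigl(\frac{\sin\pi\beta}{\pi\beta}\Bigr)^{|X|}\prod_{x,y\in X,\ x<y}\Bigl(1-\frac{\beta^2}{(y-x)^2}\Bigr)^{-1}.
\]
This is a product of factors attached to pairs $x\le y$. If $x$ lies in the $s$th cell and $y$ in the $t$th, their factor occurs on the right of \eqref{eq:exact} with exponent $\sum_{i\le s}\sum_{j>t}(-1)^{j-i+1}$. This is $1$ if $s$ and $t$ are both odd, and $0$ otherwise, which proves \eqref{eq:exact}.

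Euler's product for the sine gives the first equality in \eqref{eq:pure}. The second follows from $\sum_l\min(l,n)l^{-2}=\ln n+1+\gamma_E+O(1/n)$ and
\[
G(1+\beta)G(1-\beta)=e^{-(1+\gamma_E)\beta^2}\prod_{l\ge1}(1-\beta^2/l^2)^le^{\beta^2/l},
\]
where $\gamma_E$ is Euler's constant. Cramer's rule and Cauchy's formula give \eqref{eq:inverse}.
\end{proof}

The matrix $T_k$ couples only sites of opposite parity, and
\begin{equation}\label{eq:half}
g_{(2x+1)-(2y+2)}=(-1)^{x-y}(t_{1/2})_{x-y}.
\end{equation}
Hence $\gamma_k=0$ for odd $k$, and $\gamma_k=D_{k/2}[t_{1/2}]^2$ for even $k$. This proves \eqref{eq:gamma}, and shows that for even $k\ge2$
\begin{equation}\label{eq:gamma-as}
\gamma_k\le\gamma_2=\frac4{\pi^2}<\frac12,\qquad\gamma_k^2=\frac{\pi^2\kappa}k\bigl(1+O(1/k)\bigr).
\end{equation}

\subsection{Separated sets}

\begin{lemma}\label{lem:sep}
Let $a$ be a step function with at most $R$ jumps, let $J\subset\Z$ be a finite interval, and let $\dist(J,U)\ge\varkappa|J|$ with $\varkappa\ge\frac12$. Then
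\[
s_j(a_{JU})+s_j(a_{UJ})\le C\|a\|_\infty\varkappa^{-1/2}e^{-j/C},\qquad C=C(R).
\]
\end{lemma}

\begin{proof}
Up to diagonal unitary factors, $a_{JU}$ is a sum of at most $R$ multiples of the matrix $(1/(y-x))_{x\in J,\,y\in U}$, with coefficients $O(\|a\|_\infty)$. Let $x_0$ be the midpoint of $J$. In the expansion $\frac1{y-x}=\sum_{l\ge0}\frac{(x-x_0)^l}{(y-x_0)^{l+1}}$, the $l$th term is a matrix of rank at most one and of norm at most
\[
2^{-l}|J|^{1/2}\Bigl(\sum_{y\in U}|y-x_0|^{-2}\Bigr)^{1/2}\le C2^{-l}\varkappa^{-1/2}.
\]
Truncating the series gives the bound. The same argument applies to $a_{UJ}$.
\end{proof}

We shall combine this with the following consequence of Weyl's inequality. Suppose that $M,M'$ are invertible and that $\max(\|M^{-1}\|,\|M'^{-1}\|)\,s_j(M-M')\le Ye^{-j/C}$ for all $j$. Then
\begin{equation}\label{eq:compare}
\Bigl|\ln\Bigl|\frac{\det M}{\det M'}\Bigr|\Bigr|\le\sum_j\ln(1+Ye^{-j/C})\le C'\min\bigl(Y,\ln^2(2+Y)\bigr).
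\end{equation}

\subsection{An integral for the mutual information}
For a matrix $M$ indexed by $P_1\times P_2$ and for $\lambda>1$, put
\[
A(M)=\begin{pmatrix}T_{P_1}&M\\M^T&T_{P_2}\end{pmatrix},\qquad
M_\lambda=(\lambda+T_{P_1})^{-1/2}M(\lambda+T_{P_2})^{-1/2}.
\]
Let $H=g_{P_1P_2}$. Then $A(H)=T_P$ and $A(F)=-A$. Expanding the determinant in \eqref{eq:A} gives
\begin{equation}\label{eq:split}
F=D_kH+N,\qquad N=-g_{P_1K}\adj(T_K)\,g_{KP_2}.
\end{equation}

Following \cite{JK11}, put $\tilde b_x=b_x$ on $P_1$ and $\tilde b_x=b_x\prod_{y\in K}(2b_y^\dagger b_y-1)$ on $P_2$. These are Fermi operators. The ground state has $\langle b_x^\dagger b_y\rangle=\frac12(\delta_{xy}+g_{x-y})$, and Wick's theorem for the $b_x$ shows that $(\langle\tilde b_x^\dagger\tilde b_y\rangle)_{x,y\in P}=\frac12(1+A(F))$. Hence $\|A(F)\|\le1$. The $\tilde b_x$ do not in general obey Wick's theorem themselves; compare \cite{FC}.

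Let $M=F$, or $M=tH$ with $-1\le t\le1$. In the second case too $\|A(M)\|\le1$, by convexity. Thus $\lambda+A(M)\ge\frac{\lambda-1}{\lambda+1}(\lambda+A(0))$, which means that
\begin{equation}\label{eq:norm}
\|M_\lambda\|\le\frac2{\lambda+1}.
\end{equation}
Conjugation by $\diag((-1)^x)$ sends $g$ to $-g$ and $M$ to $\pm M$. Since $A(M)$ and $A(-M)$ are similar, the spectrum of $A(M)$ is symmetric about $0$.

As in \cite{CH,LX}, we represent the entropy by an integral over real $\lambda$. Differentiation in $v$ verifies that
\[
e(v)=h(1-v^2),\qquad h(x)=\frac12\int_1^\infty\ln\Bigl(1+\frac x{\lambda^2-1}\Bigr)d\lambda .
\]
Using the symmetry of the spectra and a Schur complement, we obtain
\begin{equation}\label{eq:integral}
\calI(M):=S_m+S_n-\trace e(A(M))=\int_1^\infty\Phi(M_\lambda)\,d\lambda,\qquad\Phi(Z)=-\ln\det(1-Z^TZ).
\end{equation}
In particular $I(m,k,n)=\calI(F)$.

\section{The determinant for several intervals}\label{sec:det}

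We prove Theorem \ref{thm:det} together with the following uniform version.

\begin{proposition}\label{prop:uniform}
In Theorem \ref{thm:det}, let $V$ be constant and $\Xi=\exp(1+\max_r|\beta_r|)$. Suppose that $\|T_X[e^{-V_0}a]^{-1}\|\le Z$, where $Z\ge1$. Then
\[
|\Delta_X[a]^{-1}-1|\le CZ\,\Xi^Cd^{-\delta}
\]
whenever the right-hand side is at most $\frac12$. Here $C$ depends only on $p,\beta_*,\delta$ and the points $z_r$.
\end{proposition}

The proof adapts the localisation method of \cite{Bas,BEV}. Dividing $a$ by a constant, we assume $V_0=0$. In this section the constants may also depend on $V$, and $\lesssim$ denotes an inequality up to a factor $C\Xi^C$.

Let $Y_j=\Z\cap[x_j,\infty)$ for odd $j$ and $Y_j=\Z\cap(-\infty,x_j)$ for even $j$. This is the half-line that agrees with $X$ near $x_j$. Let $w_j$ be multiplication by $(1+|x-x_j|)^\delta$. Write $\Pi_Y$ for the projection onto $\ell^2(Y)$, and $\hT_Y[a]=\Pi_Ya\Pi_Y+1-\Pi_Y$. Call a family of operators $M_Y$, $Y\in\{X,Y_1,\dots,Y_{2p}\}$, \emph{local} if for every $j$
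\begin{gather*}
\|M_X\|+\|M_{Y_j}\|+\|w_j^{\pm1}M_{Y_j}w_j^{\mp1}\|\lesssim1,\\
\|(M_X-M_{Y_j})w_j^{-1}\|+\|w_j^{-1}(M_X-M_{Y_j})\|\lesssim d^{-\delta}.
\end{gather*}
Sums and products of local families are local. By the resolvent identity, the inverse of a local family is local provided that it satisfies the first of these two bounds. The family $\Pi_Y$ is local.

The discrete Hilbert transform is bounded in the norm $\|(1+|x|)^\alpha u\|$ for $|\alpha|<\frac12$, locally uniformly in $\alpha$. Since $\varphi_l=\frac1{2\pi il}\int e^{-il\theta}d\varphi$ for $l\neq0$, we have Stechkin's inequality
\begin{equation}\label{eq:stechkin}
\|(1+|x|)^\alpha\varphi\,(1+|x|)^{-\alpha}\|\le C_\alpha(\|\varphi\|_\infty+\Var\varphi).
\end{equation}
So a symbol with $\|\varphi\|_\infty+\Var\varphi\lesssim1$ defines a constant local family.

\begin{lemma}\label{lem:local}
The families $\hT_Y[t_{\beta_r}(z/z_r)]^{-1}$ are local. If the integer $N_0$ is large enough, so are the families $\hT_Y[e^{tV/N_0}]^{-1}$, uniformly in $0\le t\le1$.
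\end{lemma}

\begin{proof}
The second statement follows from \eqref{eq:stechkin} and the Neumann series. For the first, we conjugate by a diagonal unitary so that $z_r=1$, and write $\beta=\beta_r$, which we may assume to be nonzero. Since $\Re t_\beta\ge e^{-\pi|\Im\beta|}\cos\pi\beta_*$, we have $\|\hT_Y[t_\beta]^{-1}\|\lesssim1$ for every $Y\subset\Z$. In particular, the inverses of the finite sections of $T_{\Z_+}[t_\beta]$ converge strongly to its inverse. Letting $n\to\infty$ in \eqref{eq:inverse} gives the Duduchava--Roch formula
\[
T_{\Z_+}[t_\beta]^{-1}=\frac{\pi\beta}{\sin\pi\beta}\,\diag(\varrho_y(\beta))\;T_{\Z_+}[t_{-\beta}]\;\diag(\varrho_x(-\beta)).
\]
The weighted bounds now follow from \eqref{eq:rho} and from \eqref{eq:stechkin} with $\alpha=\Re\beta\pm\delta$. Left half-lines are treated by reflection.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $\calK_Y=M_Y[\Pi_Y,\varphi]M'_Y$, where $M$ and $M'$ are local, and $\varphi$ is continuous and piecewise $C^2$ with $\Var\varphi'\lesssim1$. Then
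\begin{equation}\label{eq:trace}
\|w_j\calK_{Y_j}w_j\|_1\lesssim1,\qquad\Bigl\|\calK_X-\sum_j\calK_{Y_j}\Bigr\|_1\lesssim d^{-\delta}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\varphi_l=-\frac1{2\pi l^2}\int e^{-il\theta}d\varphi'$ for $l\ne0$. So each of the two Hankel blocks of $\Gamma_j=[\Pi_{Y_j},\varphi]$ is an integral of the matrix $((u+v+1)^{-2})_{u,v\ge0}$ multiplied by diagonal unitaries. This matrix is positive semidefinite, because $l^{-2}=\int_0^\infty te^{-tl}dt$. Also $\sum_u(2+u)^{2\delta}(2u+1)^{-2}<\infty$. Hence $\|w_j\Gamma_jw_j\|_1\lesssim1$, which gives the first bound.

Since $\Pi_X=\sum_j\Pi_{Y_j}-p$, we have $\calK_X=\sum_jM_X\Gamma_jM'_X$. The second bound follows from
\[
M_X\Gamma_jM'_X-\calK_{Y_j}=(M_X-M_{Y_j})w_j^{-1}\cdot w_j\Gamma_jM'_X+M_{Y_j}\Gamma_jw_j\cdot w_j^{-1}(M'_X-M'_{Y_j}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det} and Proposition \ref{prop:uniform}]
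Write $a=a^{(1)}\cdots a^{(q)}$, where the factors are the $R$ pure jumps and $N_0$ copies of $e^{V/N_0}$. Put $b^{(s)}=a^{(s+1)}\cdots a^{(q)}$ and define
\[
1+\calK_Y=\hT_Y[a^{(q)}]^{-1}\cdots\hT_Y[a^{(1)}]^{-1}\hT_Y[a].
\]
Writing $\Pi=\Pi_Y$ and telescoping, we get
\[
\calK_Y=\sum_s\hT_Y[a^{(q)}]^{-1}\cdots\hT_Y[a^{(s)}]^{-1}\,\Pi a^{(s)}(1-\Pi)b^{(s)}\Pi .
\]
Choose a smooth function $\chi$ equal to $0$ near the jump of $a^{(s)}$, if there is one, and to $1$ near the jumps of $b^{(s)}$. Then
\[
\Pi a^{(s)}(1-\Pi)b^{(s)}\Pi=\Pi\Bigl([\Pi,a^{(s)}\chi]b^{(s)}-a^{(s)}[\Pi,(1-\chi)b^{(s)}]-a^{(s)}[\Pi,\chi]b^{(s)}\Bigr)\Pi .
\]
Each commutator involves a continuous symbol, so $\calK_Y$ satisfies \eqref{eq:trace}. For $i\ne j$ we have $\|w_i^{-1}w_j^{-1}\|\le d^{-\delta}$, and hence $\|\calK_{Y_i}\calK_{Y_j}\|_1\lesssim d^{-\delta}$. Therefore
\begin{equation}\label{eq:product}
\Bigl\|1+\calK_X-\prod_j(1+\calK_{Y_j})\Bigr\|_1\lesssim d^{-\delta}.
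\end{equation}

By translation invariance, $\det(1+\calK_{Y_j})$ depends only on the parity of $j$. It is nonzero, because the scalar Toeplitz operator $T_{Y_j}[a]$ is Fredholm of index zero and is thus invertible by Coburn's lemma \cite{BS}. So $\prod_j\det(1+\calK_{Y_j})=E_0^p$ with $E_0\ne0$. For fixed $a$, \eqref{eq:product} gives $\det(1+\calK_X)=E_0^p+O(d^{-\delta})$.

Now $D_X[a]=\det(1+\calK_X)\prod_sD_X[a^{(s)}]$, and Lemma \ref{lem:cauchy} evaluates the factors coming from pure jumps. For $\varphi=V/N_0$, which has mean zero,
\[
\ln D_X[e^\varphi]=\int_0^1\trace\bigl(T_X[e^{t\varphi}]^{-1}T_X[e^{t\varphi}\varphi]\bigr)dt
=-\int_0^1\trace\bigl(\hT_X[e^{t\varphi}]^{-1}\Pi_Xe^{t\varphi}[\Pi_X,\varphi]\Pi_X\bigr)dt .
\]
By Lemma \ref{lem:trace}, this is $p$ times a constant plus $O(d^{-\delta})$. This proves the estimate in Theorem \ref{thm:det}. Its last assertion follows because $\sum_{i<j}(-1)^{j-i+1}=p$ and $\sum_{i<j}(-1)^{j-i+1}(x_j-x_i)=|X|$.

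In the setting of Proposition \ref{prop:uniform} we have $V=0$ and $\|(1+\calK_X)^{-1}\|\lesssim Z$. By \eqref{eq:product}, $E_0^p/\det(1+\calK_X)=\det(1+M)$ with $\|M\|_1\lesssim Zd^{-\delta}$. Together with \eqref{eq:exact} and \eqref{eq:pure}, this proves the proposition.
\end{proof}

\section{The entropy of several intervals}\label{sec:entropy}

Fix $\sigma$ and $\vartheta$ as in Theorem \ref{thm:entropy}. For $\lambda$ in $\calU=\{|\lambda|<2\}\setminus\overline{\calW_\vartheta}$, put
\[
a=\lambda-\sigma,\qquad\eps=\tfrac12\dist(\lambda,[-1,1]),\qquad\calL=\ln(3/\eps).
\]
The segment $[-1,1]$ is seen from $\lambda$ at an angle less than $\pi-\vartheta$. Choose a branch of $\ln(\lambda-v)$ that is continuous in $v\in[-1,1]$, and let $-2\pi i\beta_r$ be the jumps of $\ln a$. Then $a$ and $a^{-1}$ have the form in Theorem \ref{thm:det}, with constant $V$, with the same $\Omega$, and with
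\[
|\Re\beta_r|\le\frac12-\frac\vartheta{2\pi},\qquad|\beta_r|+|\Re V_0|\le C\calL .
\]
Suitable unimodular multiples of $a$ and $a^{-1}$ have real part at least $\eps/C$. Hence
\begin{equation}\label{eq:sectorial}
\|T_Y[a^{\pm1}]\|+\|T_Y[a^{\pm1}]^{-1}\|\le C/\eps\qquad\text{for all }Y\subset\Z .
\end{equation}
With $\delta_0=\vartheta/(4\pi)$, Proposition \ref{prop:uniform} gives
\begin{equation}\label{eq:far}
\bigl|\ln|\Delta_X[a^{\pm1}]|\bigr|\le C\eps^{-C}d^{-\delta_0}\quad\text{whenever the right-hand side is at most }1.
\end{equation}

Near $\lambda=\pm1$ we need a second bound, independent of $X$. We obtain it by repeatedly removing the shortest cell, a scheme resembling the Dasgupta--Ma decimation \cite{DM}.

\begin{lemma}\label{lem:remove}
Let $J$ be a cell of $X$ whose neighbouring cells, where they exist, have length at least $\varkappa|J|$, with $\varkappa\ge1$. Let $X'$ be the symmetric difference of $X$ and $J$. Then
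\[
\biggl|\ln\Bigl|\frac{D_X[a]}{D_{X'}[a]\,D_J[a^{\pm1}]}\Bigr|\biggr|\le C\min(\calL^2,\eps^{-C}\varkappa^{-1/2}),
\]
with the upper sign if $J\subset X$ and the lower sign otherwise. The same holds with $a^{-1}$ in place of $a$.
\end{lemma}

\begin{proof}
If $J\subset X$, apply \eqref{eq:compare} to $T_X[a]$ and $T_{X'}[a]\oplus T_J[a]$, using Lemma \ref{lem:sep} and \eqref{eq:sectorial}.

Otherwise $X'=X\cup J$, and $D_X[a]/D_{X'}[a]=\det M$ with $M=(T_{X'}[a]^{-1})_{JJ}$. The inverse of $M$ is the Schur complement $T_J[a]-a_{JX}T_X[a]^{-1}a_{XJ}$, so its norm is at most $C\eps^{-3}$. Let $U=\Z\setminus X'$. Restricting the operator identity $a^{-1}a=1$ to $X'$ gives
\[
T_{X'}[a]^{-1}-T_{X'}[a^{-1}]=(a^{-1})_{X'U}\,a_{UX'}T_{X'}[a]^{-1}.
\]
Thus $M-T_J[a^{-1}]$ is the product of $(a^{-1})_{JU}$ and an operator of norm at most $C\eps^{-2}$. Since $\dist(J,U)\ge\varkappa|J|$, Lemma \ref{lem:sep} and \eqref{eq:compare} apply again. The bounds used are symmetric in $a$ and $a^{-1}$.
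\end{proof}

\begin{lemma}\label{lem:near}
For all $\lambda\in\calU$ and all unions $X$ of $p$ intervals, $\bigl|\ln|\Delta_X[a]|\bigr|\le C\calL^3$.
\end{lemma}

\begin{proof}
We begin with one interval. Put $u_\pm(n)=\ln|D_n[a^{\pm1}]|\mp n\Re V_0$, with $u_\pm(0)=0$. Apply Lemma \ref{lem:remove} to the first cell and to the second cell of $[0,n)\cup[2n,3n)$. Comparing the results, we get
\[
2u_\pm(n)=u_\pm(3n)+u_\mp(n)+O(\calL^2).
\]
So $u=u_++u_-$ and $\tilde u=u_+-u_-$ satisfy
\[
u(3n)=u(n)+O(\calL^2),\qquad\tilde u(3n)=3\tilde u(n)+O(\calL^2).
\]
By Theorem \ref{thm:det}, $\tilde u(n)=o(n)$ for fixed $\lambda$. Iterating the second relation therefore gives $\tilde u(n)=O(\calL^2)$.

The ratio $D_n[a^{\pm1}]/D_{n+1}[a^{\pm1}]$ is an entry of an inverse matrix, and its reciprocal is a Schur complement. So \eqref{eq:sectorial} gives $u(n+1)-u(n)=O(\calL)$. Writing $n$ in base $3$, we find that $u(n)$, and hence $u_\pm(n)$, is $O(\calL^2\ln2n)$.

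Estimate \eqref{eq:far} applies to intervals of length at least some $n_0$ with $\ln n_0=O(\calL)$. Since $\Omega=O(\calL^2)$, for $n\le n_0$ we have
\begin{equation}\label{eq:one}
u_\pm(n)+\Re\Omega\,\ln n=O(\calL^3).
\end{equation}
For $n\ge n_0$, the left-hand side is within $1$ of $\ln|E[a^{\pm1}]|$. Hence $\ln|E[a^{\pm1}]|=O(\calL^3)$, and \eqref{eq:one} holds for all $n$.

It remains to show that $\Psi(X)=\ln|D_X[a]|-|X|\Re V_0+\Re\Omega\,\ln\Lambda(X)$ is $O(\calL^3)$. Let $J$ be a shortest cell, so that $X'$ consists of $p-1$ intervals. The distances from any other point $x_i$ to the two ends of $J$ differ by a factor of at most $2$, and they enter $\Lambda(X)$ with opposite exponents. Thus $\ln\Lambda(X)=\ln\Lambda(X')+\ln|J|+O(1)$. Lemma \ref{lem:remove} and \eqref{eq:one} now give $\Psi(X)=\Psi(X')+O(\calL^3)$, and induction on $p$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
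By \eqref{eq:far} and Lemma \ref{lem:near}, there is $\delta>0$ such that in $\calU$
\[
\bigl|\ln|\Delta_X[a]|\bigr|\le C\calL^3\min(1,\eps^{-C}d^{-\delta_0})\le C\eps^{-\tau/2}d^{-\delta}.
\]
The functions $e^{V_0}$ and $\Omega$ are analytic in $\lambda\in\calU$. So is $E[a]$, which by Proposition \ref{prop:uniform} is a locally uniform limit of analytic functions. Hence $\ln|\Delta_X[a]|$ is harmonic.

Let $\Gamma=\partial\calW_{2\vartheta}$, oriented positively. On $\Gamma$ we have $\eps\asymp|1-\lambda^2|$, and each point of $\Gamma\setminus\{\pm1\}$ is the centre of a disc of radius $\eps/C$ contained in $\calU$. The gradient estimate for harmonic functions gives
\begin{equation}\label{eq:gradient}
\oint_\Gamma\Bigl|f(\lambda)\frac d{d\lambda}\ln\Delta_X[a]\Bigr|\,|d\lambda|\le Cd^{-\delta}\oint_\Gamma\eps^{\tau/2-1}|d\lambda|\le Cd^{-\delta}.
\end{equation}

Because $f$ vanishes like a power at the vertices, Cauchy's formula on $\Gamma$ holds at every point of $[-1,1]$, including $\pm1$. Therefore
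\[
\trace f(T_X[\sigma])=\frac1{2\pi i}\oint_\Gamma f(\lambda)\frac d{d\lambda}\ln D_X[\lambda-\sigma]\,d\lambda .
\]
The derivative of $V_0$ is the mean of $1/(\lambda-\sigma)$, which produces the term $\mathsf A|X|$. By \eqref{eq:gradient}, the theorem holds with
\begin{equation}\label{eq:BC}
\mathsf B=\frac1{2\pi i}\oint_\Gamma f'\,\Omega\,d\lambda,\qquad
\mathsf C=\frac1{2\pi i}\oint_\Gamma f(\lambda)\frac d{d\lambda}\ln E[\lambda-\sigma]\,d\lambda .
\end{equation}
Both integrals converge, since $\Omega=O(\calL^2)$ and $\ln|E|=O(\calL^3)$. Finally, $\beta_r^2=-\frac1{4\pi^2}\ln^2\frac{\lambda-\sigma_r^-}{\lambda-\sigma_r^+}$. For $\sigma_r^-<v<\sigma_r^+$ we have $\beta_r^2(v-i0)-\beta_r^2(v+i0)=\frac i\pi\ln\frac{\sigma_r^+-v}{v-\sigma_r^-}$. Collapsing $\Gamma$ onto $[-1,1]$ gives the stated value of $\mathsf B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ferm}]
Theorem \ref{thm:entropy} with $\sigma=g$ and $f=e$ gives the formula for $S_n$. It also gives
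\[
I_{\rm ferm}(m,k,n)=\frac13\ln\frac{(m+k)(n+k)}{k(m+k+n)}+O(\min(\mu,k)^{-\delta}).
\]
After decreasing $\delta$, this settles the case $k\ge\sqrt\mu$.

For $k<\sqrt\mu$, apply Lemma \ref{lem:remove} with $X=P$, $J=K$ and $\varkappa=\sqrt\mu$. Note that $a^{-1}=(\lambda+g)/(\lambda^2-1)$. The argument leading to \eqref{eq:gradient} then applies to the function
\[
\frac{(\lambda^2-1)^kD_P[\lambda-g]}{D_{m+k+n}[\lambda-g]\,D_k[\lambda+g]}
\]
in place of $\Delta_X[a]$. Since $e$ is even and $e(\pm1)=0$, it yields $\trace e(T_P)=S_{m+k+n}+S_k+O(\mu^{-\delta})$ for some $\delta>0$. It remains to insert the asymptotics of $S_m$, $S_n$ and $S_{m+k+n}$, and to use $k/\mu\le\mu^{-1/2}$.
\end{proof}

\section{The contribution from the Toeplitz block}\label{sec:H}

We turn to Theorem \ref{thm:main} and begin with the first term in \eqref{eq:split}. The factor $1-t^2$ below plays a role like that of the transmission coefficient of a defect in \cite{EP}.

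\begin{proposition}\label{prop:H}
Let $\ell=\ln(1+\mu/k)$. Uniformly in $k,m,n\ge1$ and in real $t$ with $|t|\le4/\pi^2$,
\[
\calI(tH)=\cc(t)\,\ell+O(t^2).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:norm}, the integral in \eqref{eq:integral} extends $\calI(tH)$ to an even analytic function in $|t|<1$. Let $t$ be complex with $|t|\le\frac12$, and put $s=1-t^2$. The functions $f_s(v)=h(s(1-v^2))$ are admissible with common parameters, because $|h(x)|\le C|x|^{1/2}$ for bounded $x$ with $\Re x\ge0$. Let $\mathsf B_s$ be the coefficient \eqref{eq:Bg} of $f_s$. Then $\cc(t)=\mathsf B_1-\mathsf B_s$, which extends $\cc$ analytically. We shall prove that
\begin{equation}\label{eq:real}
\Re\bigl(\calI(tH)-\cc(t)\ell\bigr)=O(1)\qquad(|t|\le\tfrac12).
\end{equation}
The function in parentheses is analytic in $t^2$ and vanishes at $0$, so the proposition then follows from the Borel--Carath\'eodory inequality.

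Call an operator \emph{negligible} if its singular values are at most $Ce^{-j/C}$, with $C$ absolute. By Lemma \ref{lem:sep}, $g_{UW}$ is negligible if one of $U,W$ is an interval of length at most $2\dist(U,W)$. We then say that $U$ and $W$ are \emph{separated}. For a finite matrix with $M+M^*\ge0$ put
\[
\Theta(M)=\frac12\int_1^\infty\ln|\det(1+\zeta M)|\,d\lambda,\qquad\zeta=\frac1{\lambda^2-1}.
\]
For such matrices $M,M'$ we have the following two rules.
\begin{itemize}
\item[(a)] If $M-M'$ is negligible, then $\Theta(M)=\Theta(M')+O(1)$.
\item[(b)] If $MM'$ is negligible, then $\Theta(M+M')=\Theta(M)+\Theta(M')+O(1)$.
\end{itemize}
Both follow by integrating \eqref{eq:compare} with $Y=C(\zeta+\zeta^2)$, since all the inverses involved are contractions. For (b) we compare $1+\zeta(M+M')$ with $(1+\zeta M)(1+\zeta M')$.

Let $Q=\Z\setminus P$. We claim that
\begin{equation}\label{eq:negl}
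g_{P_1Q}\,g_{QP_2},\qquad g_{QP_1}H,\qquad g_{QP_2}H^T\qquad\text{are negligible.}
\end{equation}
For the first product, cut $Q$ into six pieces, each separated from $P_1$ or from $P_2$. The left half of $K$ is separated from $P_2$. The first $n$ sites to the right of $P_2$ are separated from $P_1$, and the sites beyond them are separated from $P_2$. The other three pieces are defined symmetrically.

For the second product, cut $P_1$ according to the distance $i$ from $K$. The sites with $i\le k$ are separated from $P_2$, and so are those with $i>\max(k,\mu/2)$. The sites with $k<i\le\mu/2$ are separated both from $K$ and from $Q\setminus K$. The third product is treated in the same way. This proves \eqref{eq:negl}.

Put $Z_{ij}=g_{P_iQ}\,g_{QP_j}$. The identity $g^2=1$ gives
\[
1-A(tH)^2=\begin{pmatrix}Z_{11}&tZ_{12}\\tZ_{21}&Z_{22}\end{pmatrix}+s\begin{pmatrix}HH^T&0\\0&H^TH\end{pmatrix}.
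\]
Both terms have nonnegative Hermitian part. By (a), (b) and \eqref{eq:negl},
\[
\Theta(1-A(tH)^2)=\Theta(Z_{11})+\Theta(Z_{22})+2\Theta(sHH^T)+O(1).
\]
The spectrum of $A(tH)$ is symmetric for complex $t$ as well, so
\begin{equation}\label{eq:reduction}
\begin{aligned}
\Re\calI(tH)&=\Theta(1-A(0)^2)-\Theta(1-A(tH)^2)\\
&=2\Theta(HH^T)-2\Theta(sHH^T)+O(1).
\end{aligned}
\end{equation}

If $k\ge\mu$, then $H$ is negligible and $\ell=O(1)$, so \eqref{eq:real} holds. Otherwise we may assume by reflection that $k<m\le n$. For finite $U$ write $\Upsilon(U,W)=\Theta(s\,g_{UW}g_{WU})$. This is symmetric in $U,W$ when both are finite. Let
\[
y(l)=\Upsilon(\{1-l,\dots,0\},\{1,2,\dots\}).
\]
Each half of an interval is separated from the half-line adjoining its other half. So (b) and Theorem \ref{thm:entropy} give
\[
2y(l)=\Theta(s(1-T_l^2))+O(1)=\Re\mathsf B_s\,\ln l+O(1).
\]
The sites beyond $P_2$ are separated from $P_1$, and $g_{KP_1}H$ is negligible by \eqref{eq:negl}. Thus $y(m)=\Upsilon(P_1,K)+\Upsilon(P_1,P_2)+O(1)$. The sites beyond $P_1$ are separated from $K$, so $\Upsilon(K,P_1)=y(k)+O(1)$. We conclude that
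\[
2\Theta(sHH^T)=2y(m)-2y(k)+O(1)=\Re\mathsf B_s\,\ell+O(1).
\]
Substituting this in \eqref{eq:reduction} proves \eqref{eq:real}.
\end{proof}

\section{The contribution from the gap}\label{sec:gap}

In this section we study the matrix $N$ of \eqref{eq:split}. Let $\lambda>1$ and
\[
\omega=\min\bigl((\lambda-1)^{-1/4},(\lambda-1)^{-1}\bigr).
\]
Then $\omega\ge1/\lambda$ and $\int_1^\infty\omega^2d\lambda<\infty$. All constants are now absolute.

\subsection{The Szeg\H{o} function}
On the unit circle $\Re\arctan z=\frac\pi4g(z)$. Hence $\lambda+g=|\calD|^2$, where
\[
\calD(z)=(\lambda^2-1)^{1/4}e^{\xi\arctan z}=\sum_{l\ge0}d_lz^l .
\]
Both $\calD$ and $1/\calD$ are bounded and analytic in the disc. As operators, $\lambda+g=\calD\calD^T$ with $\calD$ lower triangular. For $Y=\{x\le0\}$ we therefore have $\lambda+T_Y=\calD_{YY}\calD_{YY}^T$ and $g_{KY}=\calD_{KY}\calD_{YY}^T$, so that
\begin{equation}\label{eq:szego}
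g_{KY}(\lambda+T_Y)^{-1}g_{YK}=\calD_{KY}\calD_{KY}^T=\lambda+T_k-T_k[\calD]T_k[\calD]^T .
\end{equation}
For positive definite $M$ we have $\langle v,M^{-1}v\rangle=\sup_u(2\langle v,u\rangle-\langle u,Mu\rangle)$. It follows that
\begin{equation}\label{eq:monotone}
g_{KP_1}(\lambda+T_{P_1})^{-1}g_{P_1K}\ \text{ increases to the matrix \eqref{eq:szego} as }m\to\infty .
\end{equation}

\begin{lemma}\label{lem:column}
Let $y$ be a site at distance $j\ge1$ from $P_1$, and let $u_y=(\lambda+T_{P_1})^{-1/2}g_{P_1\{y\}}$. Then
\[
\|u_y\|^2\le C\omega j^{-1}\min(1,m/j)^{1/8}.
\]
\end{lemma}

\begin{proof}
The bound $\|u_y\|^2\le C(\lambda-1)^{-1}j^{-1}\min(1,m/j)$ is immediate, and it suffices for $\lambda\ge2$. Let $\lambda<2$. By reflection we may assume that $y=j$. Then \eqref{eq:monotone}, used with $k=j$, gives $\|u_y\|^2\le\sum_{l\ge j}d_l^2$.

Compute $d_l$ by Cauchy's formula on the curve $|\Re\arctan z|=5\pi/16$. This curve consists of two circular arcs outside the unit disc, which meet the circle nontangentially at $\pm i$. On it $|\calD|\le C(\lambda-1)^{-1/16}$, and $\int|z|^{-l-1}|dz|\le C/l$. Hence $\|u_y\|^2\le C(\lambda-1)^{-1/8}j^{-1}$. The geometric mean of the two bounds, with weights $\frac18$ and $\frac78$, gives the result.
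\end{proof}

\subsection{Odd gaps}
Let $k=2\nu+1$, and extend the vector $\psi$ of \eqref{eq:psi} by zero to $\Z$. Then $g\psi$ vanishes at odd sites. At even sites, a comparison of residues gives
\begin{equation}\label{eq:gpsi}
\begin{aligned}
(g\psi)_x&=\frac2\pi\sin\frac{\pi(x-1)}2\sum_{l=0}^\nu\frac{c_lc_{\nu-l}}{x-2l-1}\\
&=\frac2\pi\sin\frac{\pi(x-1)}2\cdot\frac{(x-2)(x-4)\cdots(x-2\nu)}{(x-1)(x-3)\cdots(x-2\nu-1)} .
\end{aligned}
\end{equation}
In particular $T_K\psi=0$. The corner entry of $\adj T_K$ is $D_{k-1}\ne0$, so
\begin{equation}\label{eq:adj-odd}
\adj T_K=D_{k-1}\,c_\nu^{-2}\,\psi\psi^T .
\end{equation}
By Stirling's formula, $c_\nu^{-2}=\frac{\pi k}2(1+O(1/k))$ and $\|\psi\|^2=O(k^{-1}\ln2k)$. At a site $x$ at odd distance $i$ from $K$, \eqref{eq:gpsi} gives
\begin{equation}\label{eq:size}
(g\psi)_x^2=\frac4{\pi^2i(i+k-1)}\prod_{l=1}^\nu\frac{(i+2l-1)^2}{(i+2l-1)^2-1}=\frac{4+O(1/i)}{\pi^2i(i+k-1)} .
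\end{equation}

\begin{lemma}\label{lem:inner}
For odd $k$ and $v=g_{P_1K}\psi$,
\[
k\,\langle v,(\lambda+T_{P_1})^{-1}v\rangle=\frac{2\ln m_k}{\pi^2\lambda}+O(\omega).
\]
\end{lemma}

\begin{proof}
Write $T=T_{P_1}$. By parity $\langle v,Tv\rangle=0$, and so
\[
\langle v,(\lambda+T)^{-1}v\rangle=\lambda^{-1}\|v\|^2+\lambda^{-2}\|(\lambda+T)^{-1/2}Tv\|^2 .
\]
Summing \eqref{eq:size} over odd $i\le m$ gives $k\|v\|^2=\frac2{\pi^2}\ln m_k+O(1)$. The vector $g(g\psi)=\psi$ vanishes on $P_1$, and $g\psi$ vanishes on $K$. Hence
\[
(\lambda+T)^{-1/2}Tv=-\sum_{y\notin P_1\cup K}(g\psi)_y\,u_y .
\]
We sum separately over the sites to the right of $K$ and those to the left of $P_1$. By \eqref{eq:size} and Lemma \ref{lem:column}, the norm of this vector is at most
\[
C\sqrt\omega\,\Bigl(\sum_{i\ge1}\frac1{\sqrt i\,(i+k)}+\frac1{\sqrt k}\sum_{j\ge1}\frac{\min(1,m/j)^{1/16}}{\sqrt{j(m+j)}}\Bigr)\le C\sqrt{\omega/k}.\qedhere
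\]
\end{proof}

\subsection{Even gaps}
Let $k=2\nu+2$. Now $\psi$ denotes the vector \eqref{eq:psi} on $\{1,\dots,k-1\}$, and $\psi'$ denotes its translate to $\{2,\dots,k\}$. Up to sign, $\psi'$ is the mirror image of $\psi$ in $K$.

\begin{lemma}\label{lem:even}
For even $k$ we have $\|T_K^{-1}\|\le C\ln k$ and
\[
T_K^{-1}=\pm\frac{\pi(k-1)}2\,\psi\psi'^T+\calR,\qquad\|(g_{P_1K}\calR\,g_{KP_2})_\lambda\|_1\le C\omega .
\]
\end{lemma}

\begin{proof}
For $x\in K$ write $\bar x=k+1-x$. By \eqref{eq:half}, \eqref{eq:inverse} and \eqref{eq:rho}, the block of $T_K^{-1}$ with even rows $x$ and odd columns $y$ has entries
\begin{equation}\label{eq:form}
\frac{r_xr'_y}{x-y},\qquad\text{where}\quad|r_x|\le C\sqrt{x/\bar x},\quad|r'_y|\le C\sqrt{\bar y/y}.
\end{equation}
We have $x\bar y-\bar xy=(k+1)(x-y)$. Applying $t\le1+|t-1/t|$ to $t=\sqrt{x\bar y/(\bar xy)}$, we bound these entries by $C|x-y|^{-1}+Ck(x\bar xy\bar y)^{-1/2}$. So the block has norm $O(\ln k)$. The only other nonzero block of $T_K^{-1}$ is its transpose, which proves the first assertion.

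That other block is $B^{-1}$, where $B$ is the block of $T_K$ with even rows and odd columns. Delete row $k$ and column $1$ of $B$, invert, and pad with zeros, obtaining a matrix $Z$ (with $Z=0$ if $k=2$). The vector $B\psi$ is supported at $k$, and $B^T\psi'$ is supported at $1$. It follows that
\[
B^{-1}=Z+\frac{\psi\psi'^T}{\psi'^TB\psi},
\]
as one checks by applying both sides to $B\psi$ and to the columns $3,5,\dots,k-1$ of $B$. By \eqref{eq:gpsi}, $|\psi'^TB\psi|=c_\nu|(g\psi)_k|=\frac2{\pi(k-1)}$. After a shift by one site, $Z$ is the block of $T_{k-2}^{-1}$ with even rows and odd columns. Thus $\calR$ is a sum of two matrices of the form \eqref{eq:form}, in each of which $r$ and $r'$ have disjoint supports.

Let $u'_y$ be the analogue of $u_y$ for $P_2$. It remains to bound the trace norm of $\sum_{x\ne y}\alpha_x\alpha_y'^T/(x-y)$, where $\alpha_x=r_xu_x$ and $\alpha'_y=r'_yu'_y$. Lemma \ref{lem:column} gives
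\[
\|\alpha_x\|\le C\sqrt{\omega/\bar x},\qquad\|\alpha'_y\|\le C\sqrt{\omega/y}.
\]
The discrete Hilbert transform is bounded on $\ell^{4/3}$ and $\ell^4$, also for sequences with values in a Hilbert space (the theorems of M.~Riesz and Marcinkiewicz--Zygmund). Pairing with an arbitrary contraction, we see that any vectors $\eta_x,\eta'_y$ satisfy
\[
\Bigl\|\sum_{x\ne y}\frac{\eta_x\eta_y'^T}{x-y}\Bigr\|_1\le C\Bigl(\sum_x\|\eta_x\|^4\Bigr)^{1/4}\Bigl(\sum_y\|\eta'_y\|^{4/3}\Bigr)^{3/4}.
\]
Now write
\[
\frac1{x-y}=\frac1{k+1}\Bigl(\frac{\bar x}{x-y}+\frac y{x-y}+1\Bigr).
\]
Taking $\eta_x=\bar x\alpha_x$ and $\eta'_y=\alpha'_y$, we find that the first term contributes at most $C\omega k^{-1}k^{3/4}k^{1/4}=C\omega$. The second term is symmetric to it. The third contributes at most $k^{-1}\sum_x\|\alpha_x\|\sum_y\|\alpha'_y\|\le C\omega$.
\end{proof}

The two parities lead to the same conclusion.

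\begin{proposition}\label{prop:N}
For all $k,m,n\ge1$ and $\lambda>1$ we have $\|N_\lambda\|\le Ck^{-1/2}\ln2k$. Moreover $N=N'+N''$, where $N'$ has rank one and
\[
\|N'_\lambda\|^2=\frac\kappa k\Bigl(\frac{\ln m_k}\lambda+O(\omega)\Bigr)\Bigl(\frac{\ln n_k}\lambda+O(\omega)\Bigr),\qquad
\|N''_\lambda\|_1\le C\omega k^{-1/2}.
\]
\end{proposition}

\begin{proof}
We have $g_{P_iK}g_{KP_i}\le1-T_{P_i}^2\le2(\lambda+T_{P_i})$, and so $\|N_\lambda\|\le2\|\adj T_K\|$. This is $O(k^{-1/2}\ln2k)$ by \eqref{eq:gamma-as}, \eqref{eq:adj-odd} and Lemma \ref{lem:even}.

For odd $k$ take $N''=0$ and $\psi'=\psi$. For even $k$ take $N''=-D_k\,g_{P_1K}\calR\,g_{KP_2}$, which satisfies the stated bound by Lemma \ref{lem:even}. In both cases
\[
N'=\theta_k\,(g_{P_1K}\psi)(g_{P_2K}\psi')^T,\qquad\theta_k^2=\frac{\pi^2\kappa}k\Bigl(\frac{\pi k}2\Bigr)^2\bigl(1+O(1/k)\bigr).
\]
Apply Lemma \ref{lem:inner} and its mirror image, with $k-1$ in place of $k$ when $k$ is even. The resulting changes are absorbed in the terms $O(\omega)$, since $\omega\ge1/\lambda$.
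\end{proof}

\section{Calculating the mutual information}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k$ be odd. By \eqref{eq:split} and \eqref{eq:adj-odd}, $F$ has rank one, and $\|F_\lambda\|^2=q^{(m)}q^{(n)}$, where
\[
q^{(m)}=\gamma_{k-1}c_\nu^{-2}\,\langle\psi,g_{KP_1}(\lambda+T_{P_1})^{-1}g_{P_1K}\psi\rangle .
\]
By \eqref{eq:szego}, \eqref{eq:monotone} and $T_K\psi=0$, the numbers $q^{(m)}$ increase to $q_k(\lambda)$. Monotone convergence in \eqref{eq:integral} proves \eqref{eq:odd}. The integral is finite because $q_k(\lambda)\le2/(\lambda+1)$, by \eqref{eq:norm}.

Now let $k$ be arbitrary, and put $L=1+\ln(m_kn_k)$. Proposition \ref{prop:H} and \eqref{eq:gamma-as} give $\calI(D_kH)=\cc(\gamma_k)\ell+O(1/k)$. So it remains to show that
\begin{equation}\label{eq:last}
\calI(F)-\calI(D_kH)=\frac\kappa k\ln m_k\ln n_k+O(L/k).
\end{equation}
The self-adjoint contractions $A(F)$ and $A(D_kH)$ differ by a matrix of rank at most $2k$. Their eigenvalue counting functions therefore differ by at most $2k$, and the left-hand side of \eqref{eq:last} is at most $2k\Var e$ in absolute value. This proves \eqref{eq:last} for bounded $k$.

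Let $k$ be large. By \eqref{eq:norm}, \eqref{eq:gamma-as} and Proposition \ref{prop:N},
\[
\|D_kH_\lambda\|\le C\lambda^{-1}k^{-1/2},\qquad\|N_\lambda\|_1\le C\omega Lk^{-1/2}.
\]
Every matrix $Z$ on the segment from $D_kH_\lambda$ to $F_\lambda$ thus satisfies $\|Z\|\le C\omega Lk^{-1/2}$. By the first assertion of Proposition \ref{prop:N}, it also satisfies $\|Z\|\le Ck^{-1/2}\ln k\le\frac12$. The derivative of $\Phi(Z)-\|Z\|_2^2$ in the direction $N_\lambda$ is
\[
2\trace\bigl((1-Z^TZ)^{-1}Z^TZZ^TN_\lambda\bigr)=O(\|Z\|^3\|N_\lambda\|_1)=O\Bigl(\frac{\omega^2L^2\ln^2k}{k^2}\Bigr)=O\Bigl(\frac{\omega^2}k\Bigr).
\]
Consequently,
\begin{align*}
\Phi(F_\lambda)-\Phi(D_kH_\lambda)&=\|N_\lambda\|_2^2+2D_k\trace(H_\lambda^TN_\lambda)+O(\omega^2/k)\\
&=\frac{\kappa\ln m_k\ln n_k}{k\lambda^2}+O(\omega^2L/k).
\end{align*}
Integration over $\lambda>1$ gives \eqref{eq:last}.
\end{proof}

\section{Conclusions}

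We have found the asymptotics of the mutual information of \cite{JK11,B+} for every gap. The value $2\ln2-1$ is the first of a sequence of finite limits indexed by the odd gaps. For even gaps the quantity diverges logarithmically, and for $k=m=n$ it tends to zero, as the computations in \cite{JK11} suggested. The mutual information of the fermionic reduced state diverges for every fixed gap, and tends to $\frac13\ln\frac43$ when $k=m=n\to\infty$. The latter limit is a special case of the formula of Ares, Esteve and Falceto, which holds for any number of intervals and all R\'enyi indices.

Some questions are not settled here. For a fixed even gap we have determined $I(m,k,n)$ only up to a bounded term. The exponents $\delta$ have not been optimised. We have not extended Theorem \ref{thm:det} to the wider range of jump parameters that is known for one interval \cite{Ehr}. Finally, the reduced state of two blocks in the XX \emph{spin} chain is not Gaussian \cite{FC}, and its entropy is not determined by our results.

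\end{document}
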